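\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the Ormes--Pavlov bound]{A short proof of the Ormes--Pavlov complexity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ormes and Pavlov showed that a bi-infinite sequence $x$ which is neither uniformly recurrent nor eventually periodic in both directions has word complexity satisfying $\limsup (c_n(x) - 1.5n) = \infty$. We give a one-page proof. Its main step is a single count of subwords, made where the gap between successive occurrences of a fixed word exceeds all earlier gaps.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns the growth of the \textbf{word complexity function} $c_n(x)$, the number of different $n$-letter subwords of a sequence $x$ over a finite alphabet $A$. The basic lower bound is due to Morse and Hedlund \cite{MH}, and we need only its one-sided form.

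\begin{theorem}{\rm (Morse--Hedlund)}\label{MH}
A one-sided sequence $y$ over $A$ which is not eventually periodic has $c_n(y) \geq n+1$ for every $n$.
\end{theorem}

(Indeed, if $c_n(y) \leq n$, then $c_m(y) = c_{m+1}(y)$ for some $0 \leq m < n$. Each $m$-letter subword then determines the letter after it, so $y$ becomes periodic as soon as one of them repeats.)

Sturmian sequences attain this bound, and they are uniformly recurrent. Ormes and Pavlov \cite[Theorem 1.2]{OP} discovered that, apart from degenerate examples, a sequence without uniform recurrence must have many more subwords.

\begin{theorem}{\rm (Ormes--Pavlov)}\label{mainthm}
Let $x \in A^{\mathbb{Z}}$ be neither uniformly recurrent nor eventually periodic in both directions. Then
\[
\limsup_{n \to \infty} \, (c_n(x) - 1.5n) = \infty.
\]
\end{theorem}

They also showed that no nondecreasing unbounded function can be added to $1.5n$ here. Dykstra, Ormes and Pavlov \cite{DOP} went on to prove larger bounds for transitive subshifts with several minimal subsystems, and Creutz \cite{creutz} found the same threshold $1.5n$ for rank-one transformations of a probability space other than odometers. Both papers quote Theorem~\ref{mainthm} from \cite{OP}, which contains the only earlier proof that we know of.

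That proof distinguishes seven cases. After treating non-recurrent $x$, it examines the minimal subsystems of the orbit closure of $x$, and reduces to a binary subshift whose only minimal subsystem is $\{0^\infty\}$. It then produces limit points $0^\infty y$ and $z 0^\infty$ by compactness, and makes four separate counts according to the behavior of $y$ and $z$.

The proof below has two cases, with one count in each, and uses no subshifts or limit points. Two of its ideas come from \cite{OP}. Lemma~\ref{last} is essentially their Lemma 3.1. The plan of Lemma~\ref{record}, which is to count two families of binary words told apart by a long run of $0$s at one end, is that of their final case \cite[Theorem 3.9]{OP}. There, the infinite run in $0^\infty y$ is what makes the words of the first family distinct. The new observation is that a finite run does the same job, provided only that it is longer than the runs before it. Such record runs can be found directly from the occurrences of one word in $x$, and so the five intermediate cases disappear.

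\section{Definitions}\label{defs}

For $x \in A^{\mathbb{Z}}$ and $a \leq b$, write $x[a,b] = x(a) x(a+1) \ldots x(b)$. The length of a word $w$ is $|w|$, and $0^d$ is the word consisting of $d$ zeros.

\begin{definition}
A word $w$ \textbf{occurs} in $x$ at position $t$ if $x[t, t+|w|-1] = w$, and it is then a \textbf{subword} of $x$. The same terms are used for words and one-sided sequences in place of $x$.
\end{definition}

\begin{definition}
A one-sided sequence $y$ is \textbf{eventually periodic} if, for some $p \geq 1$, we have $y(t+p) = y(t)$ for all large $t$. We call $x \in A^{\mathbb{Z}}$ \textbf{eventually periodic in both directions} if this holds for both $x(0) x(1) \ldots$ and $x(-1) x(-2) \ldots$.
\end{definition}

\begin{definition}
We call $x \in A^{\mathbb{Z}}$ \textbf{right-recurrent} if each of its subwords occurs at infinitely many positive positions, and \textbf{uniformly recurrent} if each of its subwords occurs inside all of its sufficiently long subwords.
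\end{definition}

\section{Proofs}\label{proofs}

\subsection{Some subword has a last occurrence}

\begin{lemma}\label{last}
Let $x \in A^{\mathbb{Z}}$, and suppose that $x(0) x(1) \ldots$ is not eventually periodic. If a subword $w$ has a last occurrence in $x$, then $c_n(x) \geq 2n - |w| + 2$ for all $n \geq |w|$.
\end{lemma}

\begin{proof}
There are $n - |w| + 1$ intervals of length $n$ covering the last occurrence of $w$. They carry different words, because the rightmost copy of $w$ is at a different place in each. The part of $x$ to the right of that occurrence avoids $w$ and is not eventually periodic, so by Theorem~\ref{MH} it supplies $n+1$ further words.
\end{proof}

\subsection{The gaps between occurrences are unbounded}

In the next lemma, the $1$s should be thought of as marking the occurrences of a fixed word in $x$.

\begin{lemma}\label{record}
Let $s \in \{0,1\}^{\mathbb{Z}}$, and suppose that $s(0) s(1) \ldots$ has infinitely many $1$s and arbitrarily long runs of $0$s. Then $\limsup (c_n(s) - 1.5n) = \infty$.
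\end{lemma}

\begin{proof}
Let $t_0 < t_1 < \cdots$ be the nonnegative positions of the $1$s. The gaps $t_i - t_{i-1}$ are unbounded, so there are arbitrarily large $k$ for which
\[
t_{k+1} - t_k > d, \qquad \text{where } d = \max_{1 \leq i \leq k} (t_i - t_{i-1}).
\]
Fix such a $k$, and put $u = s[t_0 - d + 1, t_k]$ and $n = |u|$. The word $u$ ends with $1$ and is followed in $s$ by $0^d$. It does not contain $0^d$, since only $d-1$ of its letters precede position $t_0$ and the gaps from there to $t_k$ are at most $d$. Also, $t_k - t_0$ is a sum of $k$ gaps, one of which equals $d$, so
\begin{equation}\label{length}
n = d + (t_k - t_0) \geq 2d + k - 1.
\end{equation}

For $1 \leq i \leq n$, let $v_i$ be the $n$-letter subword of $s$ at position $t_k - i + 1$. Append $d$ zeros to it. The resulting word $v_i 0^d$ begins with the last $i$ letters of $u$ followed by $0^d$, so its first occurrence of $0^d$ comes after exactly $i$ letters. Hence $v_1, \ldots, v_n$ are distinct, and none of them begins with $0^d$.

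Since $s$ contains $0^n 1$, it also has, for each $j$ with $d \leq j \leq n$, an $n$-letter subword beginning with exactly $j$ zeros. Adding the two counts and using (\ref{length}) gives
\[
c_n(s) \geq n + (n - d + 1) \geq 1.5n + \frac{k+1}{2}.
\]
As $k$ can be arbitrarily large and $n > k$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

Reversing $x$ affects neither the hypotheses nor $c_n(x)$, so we may assume that $x(0) x(1) \ldots$ is not eventually periodic. If $x$ is not right-recurrent, then some subword has a last occurrence, and Lemma~\ref{last} gives the conclusion.

Suppose then that $x$ is right-recurrent. Since $x$ is not uniformly recurrent, some subword $w$ is missing from arbitrarily long subwords of $x$. Put $s(t) = 1$ if $w$ occurs in $x$ at position $t$, and $s(t) = 0$ otherwise. Both $w$ and the long subwords avoiding it occur at infinitely many positive positions, so Lemma~\ref{record} applies to $s$. Each $n$-letter subword of $s$ is determined by the $(n + |w| - 1)$-letter subword of $x$ at the same position. Thus $c_{n+|w|-1}(x) \geq c_n(s)$ for all $n$, and since $|w|$ is fixed, $\limsup (c_n(x) - 1.5n) = \infty$. \qed

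\begin{thebibliography}{9}

\bibitem{creutz}
Darren Creutz.
\newblock Word complexity of (measure-theoretically) weakly mixing rank-one subshifts.
\newblock {\em Ergodic Theory Dynam. Systems}, 44:1330--1366, 2024.

\bibitem{DOP}
Andrew Dykstra, Nicholas Ormes, and Ronnie Pavlov.
\newblock Subsystems of transitive subshifts with linear complexity.
\newblock arXiv:1907.06325, 2019.

\bibitem{MH}
Marston Morse and Gustav~A. Hedlund.
\newblock Symbolic dynamics.
\newblock {\em Amer. J. Math.}, 60(4):815--866, 1938.

\bibitem{OP}
Nic Ormes and Ronnie Pavlov.
\newblock On the complexity function for sequences which are not uniformly recurrent.
\newblock arXiv:1907.06626, 2019.

\end{thebibliography}

\end{document}
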